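\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\claim}[2]{\begin{equation}\mbox{\parbox{0.88\linewidth}{{\em #2}}}\label{#1}\end{equation}}

\title{The size of list-critical plane graphs of girth $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Kawarabayashi proved that a plane graph of girth at least $5$ that is critical
for $3$-list-coloring with respect to a precolored face of length $\ell$ has at most
$(37\ell-320)/3$ vertices. We improve this bound to $5\ell-35$, and we construct such graphs with
$7\ell/2-20$ vertices. The upper bound follows from density estimates for minimal non-colorable
plane graphs in which the vertices of the outer face may have shorter lists.
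\end{abstract}

\section{Introduction}

Our graphs are finite and have no loops or parallel edges. Given a {\em list assignment} $L$, that is, a set
$L(v)$ of colors for each vertex $v$, an {\em $L$-coloring} is a proper coloring in which every
vertex $v$ gets a color from $L(v)$. Thomassen~\cite{thom95} proved that planar graphs of girth at
least $5$ are colorable from any lists of size three. His proof allows lists of size two on an
independent set of vertices of one face. Dvo\v{r}\'ak and Kawarabayashi weakened the requirement of independence.

\begin{theorem}[{\cite[Theorem 3]{dk}}]\label{thm-dk}
Let $H$ be a plane graph of girth at least $5$ and let $Z$ be a set of vertices incident with one face of $H$.
Let $L$ assign lists of size two to the vertices of $Z$ and lists of size three to the other vertices.
If $H$ has no path $v_1v_2v_3$ with $v_1,v_2,v_3\in Z$ and no path $v_1v_2v_3v_4v_5$ with
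$v_1,v_2,v_4,v_5\in Z$, then $H$ is $L$-colorable.
\end{theorem}

The main application of Theorem~\ref{thm-dk} concerns precoloring extension. Let $S$ be a subgraph of a graph $G$ and let $L$ assign
lists to the vertices outside $S$. The graph $G$ is {\em $S$-critical} if for each proper subgraph
$G'$ of $G$ containing $S$, some proper coloring of $S$ extends to an $L$-coloring of $G'$ but not to an $L$-coloring of $G$.

Suppose that $G$ is a plane graph of girth at least $5$, that its outer face is bounded by a cycle $F$ of
length $\ell$, and that $G$ is $F$-critical for lists of size three. How large can $G$ be?
For ordinary $3$-coloring, Thomassen~\cite{thom03} bounded $|V(G)|$ by a function of $\ell$, and
Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt} proved $|V(G)|\le 1715\ell$. For arbitrary lists and $\ell\ge10$,
Dvo\v{r}\'ak and Kawarabayashi~\cite[Theorem 5]{dk} proved
\[|V(G)|\le \frac{37\ell-320}{3}\qquad\mbox{and}\qquad |E(G)|\le 18\ell-160,\]
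and remarked that a further $\ell/6$ can be saved in the first bound. Their result is used in
algorithms~\cite{dkalg}, in the enumeration of critical graphs~\cite{dl}, and in the theory of
hyperbolic families~\cite{pt}. Linear bounds with larger constants were later obtained for several precolored
faces~\cite{postle} and for correspondence coloring~\cite{psr}. The constant was expected to be far from
optimal~\cite{dk,dp}, but we know of no improvement, even for ordinary coloring. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $G$ be a plane graph of girth at least $5$ whose outer face is bounded by a cycle $F$ of length $\ell\ge 9$,
and let $L$ assign lists of size three to the vertices outside $F$. If $G$ is $F$-critical, then
\[|V(G)|\le 5\ell-35\qquad\mbox{and}\qquad |E(G)|\le 8\ell-60.\]
Furthermore,
\begin{equation}\label{eq-refined}
|V(G)|\le \frac72\,\ell-20+\frac65\sum_{v\in V(G)\setminus V(F)}(\deg v-3).
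\end{equation}
\end{theorem}

The first two bounds are attained for $\ell=9$ and $\ell=10$. Inequality (\ref{eq-refined}) is attained for
every even $\ell\ge10$, by the graphs of the next theorem.

\begin{theorem}\label{thm-lower}
For every even $\ell\ge 10$, there is a graph $G$ satisfying the assumptions of Theorem~\ref{thm-main}
such that $|V(G)|=7\ell/2-20$ and every vertex outside $F$ has degree three and list $\{1,2,3\}$.
\end{theorem}

Hence the best constant lies between $7/2$ and $5$. We conjecture that it is $7/2$, but we have not been able to prove this.

We derive Theorem~\ref{thm-main} from a statement about the lists of Theorem~\ref{thm-dk}, with no
restriction on how the short lists are placed along the face. An {\em obstruction} is a pair $(H,L)$ such that
\begin{itemize}
\item $H$ is a plane graph of girth at least $5$,
\item $|L(v)|\le 3$ for every vertex $v$, with equality if $v$ is not incident with the outer face, and
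\item $H$ is not $L$-colorable, but all its proper subgraphs are.
\end{itemize}

\begin{theorem}\label{thm-dens}
Let $(H,L)$ be an obstruction with $n$ vertices and $m$ edges. Let $t=\sum_v(3-|L(v)|)$ and $x=\sum_v(\deg v-|L(v)|)$. Then
\begin{itemize}
\item[(a)] $5(m+t)+\frac45x\ge 9n+5$, and
\item[(b)] $4(m+t)\ge 7n+5$.
\end{itemize}
\end{theorem}

The proof, given in Section~\ref{sec-proof}, uses the potential method of Kostochka and Yancey~\cite{ky}.
Two reductions come from~\cite{dk}: giving two neighbors of a vertex the same color, and coloring all
paths of three vertices with short lists before applying Theorem~\ref{thm-dk}. The term $x$ plays the role of
Postle's~\cite{postle} extra term for the edges leaving the precolored subgraph. To these ideas we add reductions that compare two
colorings differing on at most two edges of a cut, and a second induction that deduces (b) from (a).

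Theorems~\ref{thm-main} and \ref{thm-lower} are proved in Section~\ref{sec-crit}. There we also consider several precolored faces.
For two faces of total length $\ell$, Postle~\cite{postle} proved the bound $177\ell$, and the constant known for
more faces is much larger. Combining his work with Theorem~\ref{thm-dens} gives the following.

\begin{corollary}\label{cor-faces}
Let $G$ be a plane graph of girth at least $5$, and let $S$ be a union of $k\ge1$ pairwise disjoint cycles of
total length $\ell$, each of which is the boundary of a face. If $G$ is $S$-critical for lists of size three, then
$|V(G)|\le 5\ell+O(k\log \ell)$.
\end{corollary}

\section{Proof of Theorem~\ref{thm-dens}}\label{sec-proof}

If a plane graph $G$ of girth at least $5$ contains a cycle and its outer face has length $\ell$, then Euler's formula gives
\begin{equation}\label{eq-euler}
3|E(G)|\le 5|V(G)|-5-\ell.
\end{equation}
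Since $x=2m+t-3n$, part (a) of Theorem~\ref{thm-dens} can be written as
\begin{equation}\label{eq-a}
33m+29t\ge 57n+25.
\end{equation}

Let $(H,L)$ be an obstruction and let $V=V(H)$. Then $H$ is connected, and the {\em excess} $x(v)=\deg v-|L(v)|$ of each
vertex is non-negative. Following Gallai, we call $v$ {\em low} if $x(v)=0$ and {\em high} otherwise.
An {\em $i$-vertex} is a vertex whose list has size $i$. For $S\subseteq V$, let $x(S)=\sum_{v\in S}x(v)$, let $e(S)$ be the number of edges of $H[S]$,
and let $e(S,T)$ be the number of edges between $S$ and a disjoint set $T$. A {\em neighbor of $S$} is a vertex outside $S$
adjacent to a vertex of $S$, and a {\em coloring of $S$} is an $L$-coloring of $H[S]$. We often identify a subgraph with its vertex set.

The two parts of the theorem are proved in the same framework. Let $(r,\xi)=(5,0.8)$ for part (a) and $(r,\xi)=(4,0)$ for part (b).
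The {\em potential} of a set $S\subseteq V$ is
\[p(S)=\sum_{v\in S}\bigl(r|L(v)|-r-1\bigr)-r\,e(S)-\xi\,x(S).\]
In both cases, the inequality to be proved is $p(V)\le -5$. From now on, let $(H,L)$ be a counterexample to the part under consideration
with the smallest number of vertices. For $U\subseteq V$, let
\[q(U)=p(V\setminus U)-p(V)=r\,e(U,V\setminus U)-p(U).\]
Note that $q$ is additive over the components of $H[U]$. Since $p(V)>-5$,
\begin{equation}\label{eq-pq}
p(S)>q(V\setminus S)-5\qquad\mbox{for every $S\subseteq V$.}
\end{equation}

A non-empty set $S\subseteq V$ is {\em anchored} if all its vertices are drawn in the outer face of $H-S$.
All neighbors of such a set are incident with the outer face of $H-S$. A set is anchored if each of its components contains a vertex incident with
the outer face of $H$. An anchored set stays anchored when we add a vertex sharing a face with one of its vertices.
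A {\em remainder} is a non-empty set whose complement is anchored. Each component of a remainder is again a remainder.

Let $U$ be a remainder, and for $v\in U$ let $o(v)$ be the number of neighbors of $v$ outside $U$.
A {\em blocker} of $U$ is an assignment of lists $L'(v)\subseteq L(v)$ such that $H[U]$ is not $L'$-colorable and
\[\sigma(v):=|L'(v)|-|L(v)|+o(v)\ge 0\qquad\mbox{for all $v\in U$.}\]
Let $\varphi$ be a coloring of a set that is disjoint from $U$ and contains all neighbors of $U$.
Let $L_\varphi(v)$ consist of the colors of $L(v)$ that $\varphi$ does not use on the neighbors of $v$.
We say that $\varphi$ {\em blocks} $U$ if $L_\varphi$ is a blocker of $U$. The set $V\setminus U$ has a coloring, and each of its colorings blocks $U$.

\begin{lemma}\label{lemma-core}
Let $L'$ be a blocker of a remainder $U$, let $W$ be a minimal subgraph of $H[U]$ that is not $L'$-colorable, and
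let $U'=U\setminus V(W)$. Then $U'$ is empty or a remainder, and
\[q(U)\ge 5+(r+\xi)\sum_{v\in W}\sigma(v)+\xi\,e(W,U')+q(U').\]
Moreover, each low vertex $v\in W$ has $\sigma(v)=0$ and no neighbor in $U'$.
\end{lemma}
\begin{proof}
A vertex with $|L'(v)|<3$ is incident with the outer face of $H$ or has a neighbor in the anchored set $V\setminus U$.
Hence $(W,L')$ is an obstruction. By the minimality of $H$, its own potential $p_W$ is at most $-5$.
The graph $W$ is connected and $L$-colorable, so it has a neighbor in $V\setminus U$. Thus $V\setminus U'$ is anchored.

For $v\in W$, let $x_W(v)=\deg_W v-|L'(v)|\ge0$. We have
\[x(v)\ge x_W(v)+\sigma(v)+e(\{v\},U'),\]
which implies the last claim. Since $|L(v)|-o(v)=|L'(v)|-\sigma(v)$, it also gives
\[q(U)-q(U')=r\sum_{v\in W}o(v)-p(V(W))\ge -p_W+(r+\xi)\sum_{v\in W}\sigma(v)+\xi\,e(W,U').\qedhere\]
\end{proof}

By induction on $|U|$ and by (\ref{eq-pq}), it follows that
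\claim{cl-gap}{every remainder $U$ has $q(U)\ge5$, and every anchored set $S\neq V$ has $p(S)>0$.}
If $|L(v)|\le 1$, then $\{v\}$ is anchored and has negative potential. So $V=\{v\}$, the list of $v$ is empty, and $p(V)=-r-1\le-5$,
a contradiction. Therefore all lists have size two or three, and $H$ has minimum degree at least two.

A vertex $v$ of a remainder $U$ is {\em spare} if $\sigma(v)\ge1$ for some blocker of $U$. An anchored set $S$ {\em spares} $v$ if $v$ is spare in $V\setminus S$.
Two colorings {\em differ on} an edge leaving $U$ if they give different colors to its end outside $U$.
We find spare vertices in two ways.
\begin{itemize}
\item[(S1)] If $\varphi$ blocks $U$ and $|L_\varphi(v)|>|L(v)|-o(v)$, then $v$ is spare. This happens when two neighbors of $v$
have the same color, or when a neighbor has a color outside $L(v)$.
\item[(S2)] If two colorings block $U$ and differ on exactly one edge $sv$ leaving $U$, where $v\in U$, then $v$ is spare.
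Indeed, remove from the lists the colors of the neighbors outside $U$, ignoring the edge $sv$. A coloring of $H[U]$
from the resulting lists would be compatible with one of the two colorings, so these lists form a blocker.
\end{itemize}
Applying Lemma~\ref{lemma-core} and distinguishing whether $v\in W$ or $v\in U'$, we see that
\claim{cl-spare0}{every remainder $U$ with a spare vertex $v$ has $q(U)\ge 5+r$.}

\begin{proof}[Proof of Theorem~\ref{thm-dens}(a)]
Here $r=5$ and $\xi=0.8$. Thus, in $p(S)$, a $3$-vertex counts $9$, a $2$-vertex counts $4$, an edge counts $-5$, and a unit of excess counts $-0.8$.
A vertex $v$ of a remainder is {\em forced} if $o(v)\ge |L(v)|-1$.

\begin{lemma}\label{lemma-rem}
Let $U$ be a remainder.
\begin{itemize}
\item[(i)] If $v\in U$ is forced, then $q(U)\ge 6+0.8x(v)$.
\item[(ii)] If $v\in U$ is spare, and $v$ is forced or $H[U]$ is connected, then $q(U)\ge 10.8$.
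\item[(iii)] If two colorings block $U$ and differ on exactly one or two edges leaving $U$, then $q(U)\ge 6$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We have $q(U)=q(U\setminus\{v\})+5(o(v)-|L(v)|)+6+0.8x(v)$. Either $U\setminus\{v\}$ is a remainder and (\ref{cl-gap}) applies,
or $U=\{v\}$ and $o(v)\ge|L(v)|$.

(ii) Apply Lemma~\ref{lemma-core} to a blocker with $\sigma(v)\ge1$. If $v\in W$, we are done.
Otherwise $q(U')\ge5$. If $v$ is forced, then $q(U')\ge6$ by (i), and if $H[U]$ is connected, then $e(W,U')\ge1$.

(iii) For one edge, use (S2) and (\ref{cl-spare0}). Suppose that the edges are $s_1v_1$ and $s_2v_2$, with $v_1,v_2\in U$.
By (i), we may assume that $v_1$ is a $3$-vertex with $o(v_1)=1$, and so $v_1\neq v_2$.
Extend both colorings by giving $v_1$ one color that differs from both colors of $s_1$.
The extended colorings block $U\setminus\{v_1\}$ and differ on exactly one edge leaving this set.
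Hence $q(U)\ge q(U\setminus\{v_1\})-4\ge 6$.
\end{proof}

We mostly use these bounds together with (\ref{eq-pq}), in the following form.
\claim{cl-spare}{If an anchored set $S$ spares a vertex $v$, then $p(S)>5$. If in addition $v$ is forced or $H-S$ is connected, then $p(S)>5.8$.}
Next, suppose that $p(S)\le5$, so that $q(V\setminus S)<10$. Then (\ref{cl-gap}) shows that $V\setminus S$ has only one component,
and that $U'=\emptyset$ whenever Lemma~\ref{lemma-core} is applied to $V\setminus S$. Therefore,
\claim{cl-conn}{if $S\neq V$ is anchored and $p(S)\le5$, then $H-S$ is connected, and every coloring of $S$ extends to every set $S'$ with $S\subseteq S'\subset V$, $S'\ne V$.}

\begin{lemma}\label{lemma-flex}
Let $S\neq V$ and let $v\in S$ be incident with the outer face of $H[S]$. Then $S$ has two colorings that give $v$ different colors.
\end{lemma}
\begin{proof}
Otherwise, after removing one color from $L(v)$, we find in $H[S]$ an obstruction $W$ containing $v$, with potential $p_W\le-5$.
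Restoring the color raises the potential by $5.8$, and each edge of $H$ leaving $V(W)$ adds a unit of excess.
There is at least one such edge, and so $p(V(W))\le0$. By Theorem~\ref{thm-dk}, $W$ contains a $2$-vertex of $H$.
Hence $V(W)$ is anchored, contrary to (\ref{cl-gap}).
\end{proof}

\begin{lemma}\label{lemma-cuts}
\begin{itemize}
\item[(i)] The graph $H$ is $2$-connected.
\item[(ii)] Every remainder $U$ with $q(U)<6$ is left by at least three edges.
\item[(iii)] Every cycle of length at most $7$ bounds an inner face.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $v$ be a cut vertex. If $v$ is incident with the outer face, then by Lemma~\ref{lemma-flex}, each of the two sides of the cut
allows two of the at most three colors of $v$. Thus $H$ is $L$-colorable. Otherwise, some component $U$ of $H-v$ consists of $3$-vertices.
The neighbors of $v$ in $U$ are independent and incident with one face of $H[U]$. So any coloring of $V\setminus U$ extends to $H$ by Theorem~\ref{thm-dk}.

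(ii) Suppose that at most two edges leave $U$. The graph $H[U]$ is connected and has no forced vertex.
For a coloring $\varphi$ of $V\setminus U$, Theorem~\ref{thm-dk} therefore shows that at least three vertices of $U$ have $|L_\varphi(v)|=2$.
One of them is a $2$-vertex, and so $U$ is anchored. By Lemma~\ref{lemma-flex}, two colorings of $V\setminus U$ differ on an edge leaving $U$.
This contradicts Lemma~\ref{lemma-rem}(iii).

(iii) Such a cycle $C$ has no chord. If there are vertices inside $C$, then color all other vertices. The remaining lists
give an obstruction $W$ inside $C$, with parameters $n$, $m$ and $t$, and at least $t$ edges join $W$ to $C$.
By (\ref{eq-euler}), $3(m+t)\le 5n+2$. Thus $W$ violates (\ref{eq-a}), contrary to the minimality of $H$.
\end{proof}

A {\em run} is a component of the subgraph induced by the $2$-vertices. It is {\em long} if it has at least three vertices.

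\begin{lemma}\label{lemma-runs}
Each run $A$ is a subpath of the outer cycle with at most four vertices. Its vertices have a common list $L(A)$, which is contained in the list of
each neighbor of $A$. If $A$ is long, then $x(A)\ge1$.
\end{lemma}
\begin{proof}
A connected set of five $2$-vertices has potential at most $0$, so it equals $V$. Then $H$ is a $5$-cycle and $p(V)=-5$, a contradiction.
Two adjacent $2$-vertices have potential at most $3$, so by (\ref{cl-conn}) they are not the ends of a chord of the outer cycle.
If a $2$-vertex $w$ has a neighbor $z$ with $L(w)\not\subseteq L(z)$, then $\{w\}$ spares $z$, contrary to (\ref{cl-spare}).
This proves the first two claims.

Suppose that $A$ is long and $x(A)=0$, so that exactly two edges leave $A$. If $|A|=4$, then $p(A)=1$ and $q(V\setminus A)<6$,
contrary to Lemma~\ref{lemma-cuts}(ii). Hence $A=w_1w_2w_3$. Let $u$ and $v$ be the neighbors of $A$ adjacent to $w_1$ and $w_3$, respectively,
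and let $S=A\cup\{u\}$. Give $u$ its color outside $L(A)$. The two colorings of $A$ then show, by (S2), that $S$ spares $v$.
As $H-u$ is connected, so is $H-S$. Thus $5.8<p(S)=6-0.8x(u)$, and $u$ is low. By symmetry, $v$ is low.

Apply Lemma~\ref{lemma-core} to $V\setminus S$ and the blocker given by (S2). Then $v\in U'$.
Since $q(V\setminus S)<11$, we have $q(U')<6$ and $e(W,U')\le1$. At least three edges leave $U'$, so $u$ has a neighbor in $U'$.
Consequently $u$ has at most one neighbor in $W$, and the blocker removes at most one color from the lists of $W$.
This contradicts Lemma~\ref{lemma-flex}.
\end{proof}

Thus a run $A$ has exactly two colorings, and they differ at every vertex. It is left by $x(A)+2$ edges, and $p(A)=5-|A|-0.8x(A)$.
In particular, $p(A)\le1.2$ if $A$ is long.

\begin{lemma}\label{lemma-near}
Let $z$ be a neighbor of a long run $A$.
\begin{itemize}
\item[(i)] Let $T$ be an anchored set disjoint from $A\cup\{z\}$ with $e(T,A)=0$. If $T$ contains a neighbor of $z$, then $p(T)>4.6$.
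\item[(ii)] The vertex $z$ is adjacent to exactly one $2$-vertex.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $v\in T$ be adjacent to $z$. As $A\cup\{z\}$ is anchored, Lemma~\ref{lemma-flex} gives a coloring of $T$ in which $v$ avoids
the single color of $L(z)\setminus L(A)$. If the color of $v$ lies in $L(A)$, then color $A$ so that a neighbor of $z$ gets the same color.
Otherwise color $A$ arbitrarily. In both cases $A\cup T$ spares the forced vertex $z$, and so $p(A)+p(T)>5.8$.

(ii) By (i), $z$ is not adjacent to a $2$-vertex outside $A$. If $z$ has two neighbors in $A$, then $|A|=4$ and $p(A\cup\{z\})<0$.
Since $z$ has a third neighbor outside $A$, this contradicts (\ref{cl-gap}).
\end{proof}

\begin{lemma}\label{lemma-link}
No edge joins a neighbor of a long run to a neighbor of a different long run.
\end{lemma}
\begin{proof}
Suppose that $uv$ is an edge, where $u$ and $v$ are neighbors of distinct long runs $A$ and $B$, respectively.
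Color $B$, give $u$ a color different from the two colors left at $v$, and extend the coloring to $A$.
This shows that $A\cup B\cup\{u\}$ spares the forced vertex $v$. The potential of this set is at most $6.4-0.8x(u)$, so $u$ is low by (\ref{cl-spare}).
By symmetry, $v$ is low.

Let $S=A\cup B\cup\{u,v\}$, and let $u'$ and $v'$ be the neighbors of $u$ and $v$ outside $S$.
Our coloring extends to $v$ in two ways, so $S$ spares $v'$. Since $p(S)=p(A)+p(B)+3\le5.4$, it follows from (\ref{cl-spare})
that $H-S$ is disconnected and $p(A)+p(B)>2$. Hence $x(A)=x(B)=1$, and each of $A$ and $B$ is left by exactly three edges.
By (\ref{cl-conn}), $H-(A\cup B)$ is connected. So $H-S$ has exactly two components, $U_1\ni u'$ and $U_2\ni v'$.
As $q(U_1)+q(U_2)<10.4$, both terms are less than $6$.

If $e(U_1,A)=0$, then $e(U_1,B)>0$, because $H$ is $2$-connected. The set $T=B\cup U_1$ is then anchored and has
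$p(T)=p(B)+5-q(U_1)\le1.2$. This contradicts Lemma~\ref{lemma-near}(i) for the neighbor $u$ of $A$.
Hence $e(U_1,A)>0$, and symmetrically $e(U_2,B)>0$. Since $uv$ is not a bridge, we may assume by symmetry that $e(U_2,A)>0$.
Then $e(U_1,A)=1$.

Take two colorings of $A\cup B$ that agree on $B$ and differ on $A$, and extend both to $V\setminus U_1$ by (\ref{cl-conn}).
Of the edges leaving $U_1$, they differ on the edge to $A$, possibly on $uu'$, and on no other. This contradicts Lemma~\ref{lemma-rem}(iii).
\end{proof}

A {\em cap} of a long run $A$ is an edge joining two neighbors of $A$. Let $K$ consist of $A$ and the ends of a cap; we call $K$ a {\em capped run}.
By Lemma~\ref{lemma-near}(ii), $H[K]$ contains exactly one cycle. The set $K$ is left by $x(K)+2$ edges, and
\[p(K)=8-|A|-0.8x(K).\]
Any color of one end of the cap extends to a coloring of $K$: color $A$ first and the other end last.

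\begin{lemma}\label{lemma-cap}
A long run $A$ has at most one cap. If it has one, then the capped run $K$ has $p(K)\le3.4$, and if also $|A|=3$, then the middle vertex of $A$ is low.
\end{lemma}
\begin{proof}
The cycle of $H[K]$ has length at most $6$, so it bounds an inner face. It contains at least two of the at most three edges of $A$.
Each edge of $A$ is incident with only one inner face, and thus the cap is unique. If $|A|=3$, then both edges of $A$ lie on this face and on the outer face.
So the middle vertex has degree two.

Suppose that $p(K)>3.4$. Then $|A|=3$ and $x(K)=1$. Hence $H[K]$ is a $5$-cycle $y_1w_1w_2w_3y_2$, where $A=w_1w_2w_3$, the vertex $w_3$
has degree three, and the other four vertices are low. Let $u$ and $v$ be the neighbors of $y_1$ and $w_3$ outside $K$.
The path $P=uy_1w_1w_2w_3v$ is a part of the outer cycle. Let $H'$ be obtained from $H-y_2$ by replacing $P$ with an edge $uv$.
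A path of length at most three between $u$ and $v$ in $H-K$ would form with $uy_1y_2w_3v$ a cycle of length at most $7$.
This cycle would bound a second face containing the path $y_1y_2w_3$, although $y_2$ has degree three. So $H'$ has girth at least $5$.

Let $L(A)=\{1,2\}$ and $L(y_1)=\{1,2,3\}$, and let $L'$ be obtained from $L$ by removing the color $3$ from the list of $u$.
Any $L'$-coloring of $H'$ would extend to $H$, as follows. Choose $c\in\{1,2\}$ different from the color of $v$, and equal to the color of $u$ if
that color is $1$ or $2$. Color $A$ so that its ends get $c$. Two colors are left at $y_1$, so we can color $y_2$ and then $y_1$.

Therefore $H'$ contains an obstruction $W$ with lists $L'$. By Lemma~\ref{lemma-flex} applied to $V\setminus K$, it contains the edge $uv$.
The set $S=V(W)$ is anchored, and its vertices have degree in $H$ at least as large as in $W$. Restoring one color and deleting the edge $uv$
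gives $p(S)\le-5+5.8+5=5.8$. On the other hand, for $U=V\setminus S$ we have
\[q(U)=q(U\setminus K)+5e(K,S)-4.2\ge10.8,\]
because $e(K,S)\ge2$, and either $U\setminus K$ is a remainder or $e(K,S)=3$. This contradicts (\ref{eq-pq}).
\end{proof}

A {\em pair} is a run with two vertices, or the set of the two ends of a cap.

\begin{lemma}\label{lemma-pairs}
Let $z$ be a $3$-vertex that is not a neighbor of a long run. Then $z$ does not have neighbors in two distinct pairs.
\end{lemma}
\begin{proof}
Suppose that it does. By the girth assumption, $z$ has exactly one neighbor in each of the two pairs. We distinguish three cases.

\medskip\noindent{\bf Two runs $B$ and $B'$.}
The lists $L(B)$ and $L(B')$ intersect, so $B\cup B'$ spares $z$ by (S1). Hence $p(B)+p(B')>5$, and we may assume that $x(B)=0$.
Let $S=B\cup B'\cup\{z\}$, so that $p(S)\le5$. Give $z$ its color outside $L(B)$ and extend this to $B'$. The two colorings of $B$
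give colorings of $S$ that differ on exactly one edge leaving $S$, contrary to (\ref{cl-spare}).

\medskip\noindent{\bf A run $B$ and a cap.}
Let $K$ be the capped run. By Lemma~\ref{lemma-near}(ii), $e(K,B)=0$. Color $B$, and then color $K$ so that two colors are still left at $z$.
Thus $K\cup B$ spares the forced vertex $z$, and $p(K)+p(B)>5.8$. It follows that $x(B)=0$.

Let $S=K\cup B\cup\{z\}$. As in the previous case, $S$ spares a neighbor of $B$. We have $p(S)=p(K)+2-0.8x(z)\le5.4$.
By (\ref{cl-spare}), $z$ is low, $x(K)\le2$, and $H-S$ is disconnected. At most five edges leave $S$, so some component of $H-S$ is left by at most two edges.
By Lemma~\ref{lemma-cuts}(ii), $q(V\setminus S)\ge11$, contrary to (\ref{eq-pq}).

\medskip\noindent{\bf Two caps.}
Let $y\bar y$ and $y'\bar y'$ be the caps, where $y$ and $y'$ are adjacent to $z$. Let $K$ and $K'$ be the capped runs, and let $A$ be the run in $K$.
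By Lemmas~\ref{lemma-near}, \ref{lemma-link} and \ref{lemma-cap}, $K$ and $K'$ are disjoint and $e(K,K')=0$. Note that
\claim{cl-two}{whatever the color of $y$, we can color $K'$ so that at least two colors are left at $z$.}
Hence $K\cup K'$ spares the forced vertex $z$, and $p(K)+p(K')>5.8$. Let $S=K\cup K'\cup\{z\}$. Then
\[p(S)=p(K)+p(K')-1-0.8x(z)\le5.8-0.8x(z).\]

{\em Suppose first that $z$ is low}, and let $z'$ be its neighbor outside $S$. By (\ref{cl-two}) and (S2), $S$ spares $z'$.
So $H-S$ is disconnected and $p(S)>5$. The latter implies $x(K),x(K')\le2$.
Since $q(V\setminus S)<10.8$, the graph $H-S$ has exactly two components $U_1\ni z'$ and $U_2$, and $q(U_1),q(U_2)<6$.
At least three edges leave $U_2$, and all of them end in $K\cup K'$. By symmetry, assume that $e(U_2,K)\ge2$.

If $e(U_1,K)=0$, then $T=K'\cup\{z\}\cup U_1$ has $p(T)=p(K')+4-q(U_1)\le2.4$. This contradicts Lemma~\ref{lemma-near}(i) for the neighbor $y$ of $A$.
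Hence $e(U_1,K)\ge1$. At most four edges leave $K$ and one of them is $yz$, so $e(U_2,K)=2$. Since $x(y)\le x(K)-x(A)\le1$,
at most one of these two edges is incident with $y$.

Give $y$ its color outside $L(A)$, and color $K'$ as in (\ref{cl-two}). The path $K\setminus\{y\}$ or, if $|A|=4$, the tree $K\setminus\{y\}$
has two colorings by the colors of $L(A)$, and they differ at every vertex. We obtain two colorings of $K\cup K'$.
Neither of them blocks $U_1\cup\{z\}$, since $z$ would be spare in this set, while $q(U_1\cup\{z\})=q(U_1)+1<10$.
So both block $U_2$. They differ on one or two edges leaving $U_2$, contrary to Lemma~\ref{lemma-rem}(iii).

{\em Therefore $z$ is high}, and $p(S)\le5$. By (\ref{cl-spare}), no two colorings of $S$ differ on exactly one edge leaving $S$.
By symmetry, assume that $p(K)\ge p(K')$, so that $p(K)>2.9$. If $y$ or $\bar y$ is high, this implies that $|A|=3$, $x(A)=1$ and $x(y)+x(\bar y)=1$.

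Suppose that $y$ and $\bar y$ are low. Color $A$, give $z$ a color different from the two colors left at $y$, and extend the coloring to $K'$.
Each of the two colors left at $\bar y$ extends to $y$. The resulting colorings differ only on the edge that leaves $S$ at $\bar y$, a contradiction.

Suppose that $y$ is low and $\bar y$ is high. Give $\bar y$ and $z$ colors outside $L(A)$, and extend the coloring to $K'$.
The set $A\cup\{y\}$ has two colorings by the colors of $L(A)$, and it is incident with exactly one edge leaving $S$. This is again a contradiction.

Hence $y$ is high. Then $Y=K\setminus\{y\}$ induces a path $w_1w_2w_3\bar y$, where $w_1$ is adjacent to $y$. This path has exactly one high vertex $b$,
and $b\in\{w_1,w_3\}$. The path from $A$ through $y$, $z$ and $y'$ to the run of $K'$ can be closed to a simple curve through the outer face.
By (\ref{cl-conn}), $H-S$ is connected, so it lies on one side of this curve. Thus the edges $zy$ and $zy'$ are consecutive around $z$, and $y$ shares a face with $y'$.
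It follows that $R=K'\cup\{y\}$ is anchored. We have $p(R)\le3.4+8.2=11.6$, and so $U=V\setminus R$ satisfies $q(U)<16.6$.

Give $y$ its color outside $L(A)$ and color $K'$ as in (\ref{cl-two}). Apply Lemma~\ref{lemma-core} to $U$ and the remaining lists, for which
$\sigma(w_1),\sigma(z)\ge1$. If $z\in W$, then $z$ contributes at least $5.8$ to the bound on $q(U)$. If $z\in U'$, then by Lemma~\ref{lemma-rem}(i),
every remainder contained in $U'$ and containing $z$ has $q\ge6.8$.
\begin{itemize}
\item If $b=w_1\in W$, then $b$ contributes at least $5.8$. Hence $q(U)\ge5+5.8+5.8=16.6$.
\item If $b=w_3\in W$, then the low vertices $w_1$ and $w_2$ belong to $U'$. They form a component of $H[U']$ with $q(\{w_1,w_2\})=7$.
Hence $q(U)\ge5+7+5.8$.
\item If $b\in U'$, then $Y\subseteq U'$, since the other vertices of $Y$ are low. We have
\[q(U')=q(U'\setminus Y)+4.8+5e(Y,W).\]
If $z\in U'$, then $q(U)\ge5+4.8+6.8=16.6$. Suppose that $z\in W$. Either $U'\setminus Y$ is a remainder or $e(Y,W)\ge1$,
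and thus $q(U)\ge5+5.8+9.8$.
\end{itemize}
In each case we contradict $q(U)<16.6$.
\end{proof}

Now color all long runs arbitrarily, delete them, and remove their colors from the lists of their neighbors.
By Lemmas~\ref{lemma-runs} and \ref{lemma-near}(ii), each of these neighbors keeps exactly two colors. All vertices with two colors are incident with
the outer face of the resulting graph. By Lemmas~\ref{lemma-near}(ii), \ref{lemma-link} and \ref{lemma-cap}, the edges among these vertices form a matching,
and the ends of each such edge form a pair. By Lemma~\ref{lemma-pairs}, no vertex with three colors has neighbors in two pairs.
Theorem~\ref{thm-dk} therefore extends the coloring to $H$. This contradiction proves part (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dens}(b)]
Here $r=4$ and $\xi=0$, so a $2$-vertex counts $3$ and an edge counts $-4$. We claim that no path with five vertices contains four $2$-vertices.
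Suppose that $S$ is a set of four $2$-vertices of such a path, and let $z$ be the fifth vertex. By (\ref{cl-gap}), $p(S)=12-4e(S)>0$.
So $z$ is an inner vertex of the path, $H[S]$ consists of two paths, and $p(S)=4$. The two neighbors of $z$ on the path either
have a common color in their lists, or one of them has a color outside $L(z)$. Hence $S$ spares $z$ by (S1).
Now (\ref{cl-spare0}) and (\ref{eq-pq}) give $p(S)>4$, a contradiction.

Let $\ell$ be the length of the closed walk bounding the outer face. As $H$ has minimum degree at least two and girth at least $5$,
any five consecutive vertices of this walk form a path. Each of the $t$ vertices with lists of size two appears on the walk, and so the claim implies $5t\le3\ell$.
By (\ref{eq-euler}),
\[15n\ge9m+5t+15.\]
Adding (\ref{eq-a}), which is already proved, we get $24(m+t)\ge42n+40$. Hence $4(m+t)>7n+5$, and $(H,L)$ is not a counterexample.
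\end{proof}

\section{Critical graphs with precolored faces}\label{sec-crit}

A critical graph can be built from the precolored subgraph by adding edges and obstructions one at a time. This lets us add up the bounds of Theorem~\ref{thm-dens}.

\begin{lemma}\label{lemma-sum}
Let $G$ be a plane graph of girth at least $5$, and let $S\neq G$ be a subgraph such that each component of $G$ contains at most one component of $S$.
Suppose that $G$ is $S$-critical for lists of size three. Let $n$ and $m$ be the numbers of vertices and edges of $G$ that are not in $S$, and let
$x=\sum_{v\notin V(S)}(\deg v-3)$. Then $5m+\frac45x\ge9n+5$. If $n\ge1$, then also $4m\ge7n+5$.
\end{lemma}
\begin{proof}
We construct subgraphs $S=S_0\subset S_1\subset\dots\subset S_j=G$, each having at most one component in any component of $G$.
Suppose that $S_i\neq G$. If $S_i$ is not induced, then add one edge with both ends in $S_i$. This step contributes $5$ to $5m+\frac45x-9n$ and $4$ to $4m-7n$.

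Otherwise, by criticality, some coloring $\varphi$ of $S_i$ does not extend to $G$. Let $W$ be a minimal subgraph of $G-V(S_i)$ that is not colorable
from the remaining lists $L_\varphi$. The graph $W$ is connected, and $S_i$ has at most one component in the component of $G$ containing $W$.
So all vertices of $W$ with fewer than three colors are incident with one face of $W$, which we may take as the outer face.
Thus $(W,L_\varphi)$ is an obstruction, and by Theorem~\ref{thm-dk} it has a neighbor in $S_i$. Let $S_{i+1}$ be obtained from $S_i$ by adding $W$ and all edges between $W$ and $S_i$.

This step adds at least $|E(W)|+\sum_{v\in W}(3-|L_\varphi(v)|)$ edges, and $\deg_Gv-3\ge\deg_Wv-|L_\varphi(v)|$ for each $v\in W$.
By Theorem~\ref{thm-dens}, it contributes at least $5$ to each of $5m+\frac45x-9n$ and $4m-7n$. Summing over all steps proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
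Let $n$, $m$ and $x$ be as in Lemma~\ref{lemma-sum} for $S=F$. By (\ref{eq-euler}), $3m\le5n+\ell-5$. If $n\ge1$, then
\[21n+15\le12m\le20n+4\ell-20.\]
So $n\le4\ell-35$, which is also true for $n=0$, as $\ell\ge9$. Hence $|V(G)|\le5\ell-35$, and (\ref{eq-euler}) gives $|E(G)|\le8\ell-60$.

Inequality (\ref{eq-refined}) is clear if $G=F$. Otherwise,
\[27n+15-\tfrac{12}{5}x\le15m\le25n+5\ell-25,\]
and thus $n\le\frac52\ell-20+\frac65x$, as required.
\end{proof}

The construction for Theorem~\ref{thm-lower} is a chain of $5$-cycles. Its first two members, with $\ell=10$ and $\ell=12$, appear
in the classification of small critical graphs~\cite{thom03,dk}.

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Write $\ell=2k+8$ and $F=f_0f_1\ldots f_{2k+7}$. Inside $F$, take disjoint $5$-cycles $a_ib_ic_id_ie_i$ for $1\le i\le k$, joined by the edges $c_ia_{i+1}$ for $i<k$.
Add the edges $e_if_{2i-2}$, $d_if_{2i}$ and $b_if_{2k+4}$ for $1\le i\le k$, and the edges $c_kf_{2k+2}$ and $a_1f_{2k+6}$.
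The resulting graph $G$ is plane, since the vertices $e_1,d_1,\ldots,e_k,d_k,c_k,b_k,\ldots,b_1,a_1$ appear around the chain in the same order as their neighbors on $F$.
It has $\ell+5k=7\ell/2-20$ vertices, and all vertices outside $F$ have degree three.

Each vertex of the chain has at most one neighbor on $F$, and these neighbors form an independent set.
Two vertices with the same neighbor on $F$ are at distance at least three in the chain. Hence $G$ has girth $5$.

Color $f_i$ by $3$ for even $i$ and by $1$ for odd $i$. In an extension of this coloring, every $5$-cycle uses the color $3$.
This forces successively $c_1,\ldots,c_{k-1}$ to have color $3$, and then the last $5$-cycle cannot use this color. So the coloring does not extend to $G$.
If we delete any edge not in $F$, then each component of what remains of the chain contains a vertex of degree two.
We can color each component greedily, in the order of decreasing distance from this vertex. Thus $G$ is $F$-critical.
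\end{proof}

For Corollary~\ref{cor-faces}, we use the following result of Postle~\cite[Corollary 1.11]{postle}, which relies on~\cite{pt}.
There is a constant $c>1$ such that for every planar graph $G$ of girth at least $5$ and every subgraph $T$, if $G$ is $T$-critical for lists of size three, then $|V(G)|\le c|V(T)|$.

\begin{proof}[Proof of Corollary~\ref{cor-faces}]
Let $V_i$ and $N_i$ be the sets of vertices at distance at least $i$ and exactly $i$ from $S$, respectively.
The graph $G[V_i]$ is $G[N_i]$-critical, by~\cite[Lemma 7]{dk}. So $|V_i|\le c|N_i|$, that is, $|V_{i+1}|\le(1-1/c)|V_i|$.
Since $|V_0|\le c\ell$, every vertex is at distance $O(\log\ell)$ from $S$.

We can therefore add to $S$ at most $k-1$ paths, with $h=O(k\log\ell)$ new vertices in total, so that the resulting subgraph $S'$ has only one component
in each component of $G$. The graph $G$ is also $S'$-critical. Let $n$ and $m$ count the vertices and edges of $G$ not in $S$.
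Lemma~\ref{lemma-sum} applied to $S'$ gives $4m\ge7(n-h)$, which is trivial if $S'=G$. Euler's formula gives $3m\le5n+\ell+5k$.
Hence $n\le4\ell+20k+21h$, and $|V(G)|=n+\ell\le5\ell+O(k\log\ell)$.
\end{proof}

\section{Concluding remarks}

We conjecture that the term $\frac45x$ can be omitted from Theorem~\ref{thm-dens}(a), that is, every obstruction satisfies $5(m+t)\ge9n+5$.
By the argument of Section~\ref{sec-crit}, this would remove the last term of (\ref{eq-refined}). The resulting bound $|V(G)|\le7\ell/2-20$ would be
optimal for every even $\ell\ge10$, by Theorem~\ref{thm-lower}. Inequality (\ref{eq-refined}) shows that a counterexample must contain vertices of degree at least four
outside $F$, with total excess linear in $\ell$ if it is to improve the constant $7/2$.

Our proof does not seem to give a constant below $5$ without further ideas. With a coefficient smaller than $4/5$, the case of two caps in Lemma~\ref{lemma-pairs} fails.
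One would then have to color these configurations as well, and control the new lists of size two that this creates, before applying Theorem~\ref{thm-dk}.

\end{document}
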